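\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\JCL}{J_{\rm CL}}
\newcommand{\ECL}{E_{\rm CL}}

\title{Sharp bounds for the time-averaged current in Vlasov--Poisson diodes: the Child--Langmuir limit in one spatial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a steady state, a plane vacuum diode with cold emission and voltage $V_0$ carries at most the Child--Langmuir current $\JCL$. Griswold, Fisch and Wurtele conjectured in 2010 that no time-dependent emission can carry more on average. We prove this conjecture. The voltage may vary arbitrarily below $V_0$, and electrons may overtake each other or return to the cathode. The charge collected up to time $t$ is at most the initial charge plus $\JCL t$, and every unsteady periodic flow carries strictly less than $\JCL$. Sharp bounds of the same kind hold for relativistic diodes and for converging cylindrical and spherical diodes. We also show that space-charge-limited emission into an empty gap is optimal at every instant and converges exponentially to the Child--Langmuir flow. The difficulty is that the distribution function obeys no comparison principle. We obtain one by splitting the electric field into the antiderivative of the charge density and the spatial mean of that antiderivative.
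\end{abstract}

\section{Introduction}

The flow of electrons between two electrodes is limited by their own space charge. This effect governs electron guns, microwave tubes and ion sources (cf.~\cite{BB,ZVALL}). When the flow depends on one coordinate, it is described by the Vlasov--Poisson system
\begin{equation}\label{VP}
f_t+v(p)f_x+Ef_p=0,\qquad \Big(\frac{E}{w}\Big)_x=\rho=\int f\,dp,\qquad \int_0^1E\,dx=V(t),
\end{equation}
for $0<x<1$, $t>0$. Here the cathode is at $x=0$ and the anode at $x=1$. The function $f$ is the distribution of charge in position $x$ and momentum $p$, $v(p)$ is the velocity, $E$ is the accelerating field, $V$ is the applied voltage, and $1/w(x)$ is proportional to the cross-sectional area. Physical constants have been scaled to one.

Throughout the paper $v$ is Lipschitz and strictly increasing with $v(0)=0$, and $w$ is positive, Lipschitz and nondecreasing with $\int_0^1w\,dx=1$. The \emph{plane diode} is the case $w\equiv1$, $v(p)=p$. The assumptions also allow the relativistic law $v(p)=p(1+p^2/c^2)^{-1/2}$, as well as coaxial cylinders and concentric spheres with the cathode outside.

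Electrons emitted at rest form a singular measure in phase space, so we state (\ref{VP}) along characteristics. Let $V$ be measurable and locally bounded. A \emph{flow} is a measurable family of particles $\omega$, weighted by a charge measure $\mu$, with the following properties.
\begin{enumerate}
\item[(F1)] Particle $\omega$ enters at a time $t_\omega\ge0$ and leaves at a time $T_\omega\in(t_\omega,\infty]$. In between it is \emph{in flight}, with position $X_\omega\in(0,1)$ and momentum $P_\omega$, both locally absolutely continuous on $[t_\omega,T_\omega)$. If $T_\omega<\infty$, it is absorbed at $x=0$ or $x=1$. We extend $X_\omega$ continuously by constants before $t_\omega$ and after $T_\omega$. Only a finite charge enters in a finite time.
\item[(F2)] Either $t_\omega=0$ and $0<X_\omega(0)<1$, with arbitrary momentum, or the particle is emitted by the cathode: $X_\omega(t_\omega)=0$ and $0\le P_\omega(t_\omega)\le p_0$. The total charge of the particles of the first kind is denoted by $M_0$.
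\item[(F3)] In flight, $X_\omega'=v(P_\omega)$ and $P_\omega'=E(X_\omega,t)$ almost everywhere. The field solves the last two equations of (\ref{VP}), where $\rho(\cdot,t)$ is the distribution of the positions in $(0,1)$. At a jump of $E$, any value between the one-sided limits is allowed.
\end{enumerate}
No emission law is imposed. The flow is \emph{cold} if $p_0=0$. Let $q$ be the supremum, over all times, of the charge located at a single point of $(0,1)$. The flow is \emph{atomless} if $q=0$, as is the case whenever $\rho$ is a function. Sheet models have $q>0$. The charge collected by the anode up to time $t$ is
\[
A(t)=\mu\{\omega: X_\omega(t)=1\}.
\]

The steady theory goes back to Child~\cite{C} and Langmuir~\cite{L}.

\medskip
\noindent{\bf Theorem A.} (cf.~\cite{C,L}) A steady cold flow in the plane diode with voltage $V_0>0$ carries at most the current
\begin{equation}\label{CL}
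\JCL=\JCL(V_0)=\frac{4\sqrt2}{9}\,V_0^{3/2}.
\end{equation}
This value is attained by the flow whose field vanishes at the cathode. That field is
\[
\ECL(x)=\tfrac43V_0\,x^{1/3}=(6\JCL^2\,x)^{1/3}.
\]

The cylindrical, spherical and relativistic versions are in~\cite{LB1,LB2,JT}. Greengard and Raviart~\cite{GR} solved the stationary kinetic problem, and Degond and Raviart~\cite{DR} derived (\ref{CL}) from it in the limit of small emission speeds.

Theorem~A says nothing about unsteady flows, and short pulses can indeed be injected at currents far above $\JCL$ (cf.~\cite{VFVOL}). Griswold, Fisch and Wurtele~\cite{GFW1} asked whether the \emph{long-time average} can exceed $\JCL$ at constant voltage. They gave an upper bound larger than $\JCL$, and conjectured from simulations that the true bound is $\JCL$ itself. Zhu and Ang~\cite{ZA} then found an excess of up to $13\%$ when only a few electrons are in the gap. This was traced to the discreteness of the charge, and the conjecture was amended to exclude that effect~\cite{GFW2}. With a time-dependent voltage, Caflisch and Rosin~\cite{CR} obtained currents above the average of $\JCL(V(t))$. Griswold and Fisch~\cite{GF} pointed out that this leaves the following form of the conjecture intact:
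\begin{equation}\label{conj}
V(t)\le V_0\ \text{ for all }t\qquad\Longrightarrow\qquad\limsup_{t\to\infty}\frac{A(t)}{t}\le\JCL(V_0).
\end{equation}
To our knowledge (\ref{conj}) has remained unproved, even for constant voltage.

The steady argument does not survive averaging in time, because the averaged momentum law contains the variance of $E$ with an unfavorable sign. A varying voltage causes a second difficulty: particles can turn around and cross, so they do not keep their order.

\subsection{Main Results}

We start from a change of unknowns used by Hsieh and Lin~\cite{HL} for boundary layers of Poisson--Nernst--Planck systems. They work with the antiderivative $D$ of the charge density. They write the field as a multiple of $D$ plus a boundary value, and use the voltage condition to express that boundary value through the spatial mean $d(t)$ of $D$. In the diode we count the charge from the anode side, including what has already been collected:
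\begin{equation}\label{Dd}
D(x,t)=\mu\{\omega:X_\omega(t)>x\},\qquad d(t)=\int_0^1w(x)D(x,t)\,dx .
\end{equation}
The function $D(\cdot,t)$ is nonincreasing and right-continuous on $[0,1)$. It satisfies $D(1-,t)=A(t)$ and $D(0,0)=M_0$. Since $D_x=-\rho$, the field equations give
\begin{equation}\label{field}
E(x+,t)=w(x)\big(F(t)-D(x,t)\big),\qquad F(t)=V(t)+d(t).
\end{equation}
In \cite{HL} the mean and the remainder enter an energy law. Here they turn out to act on each other monotonically. A larger $F$ pushes more charge across every point, and a larger $D$ raises $F$.

\medskip
\noindent{\bf Upper Bound}
\medskip

Our first result proves (\ref{conj}), with an estimate valid at every time.

\begin{theorem}\label{thm1}
Consider a cold atomless flow in the plane diode with $V(t)\le V_0$ for all $t\ge0$, where $V_0>0$. Then
\begin{equation}\label{main}
D(x,t)\le M_0+\JCL\,t+\tfrac43V_0\,(1-x^{1/3})\qquad\text{for } 0\le x<1,\ t\ge0 .
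\end{equation}
In particular,
\[
A(t)\le M_0+\JCL\,t\qquad\text{for all }t\ge0 .
\]
\end{theorem}

\begin{remark}\rm
The flow of Theorem~A shows that the factor $\JCL$ is optimal. No sign condition on the cathode field is needed. At $x=0$, (\ref{main}) bounds the net emitted charge, so the conclusion is the same at whichever electrode the current is measured.
\end{remark}

\begin{corollary}\label{cor1}
In the setting of Theorem~\ref{thm1}, let $V$ be continuous. Suppose that, for some $T>0$ and all $t\ge0$,
\[
E(\cdot,t+T)=E(\cdot,t),\qquad A(t+T)=A(t)+\bar JT .
\]
Then $\bar J<\JCL$, unless $V\equiv V_0$ and $E\equiv\ECL$.
\end{corollary}

Theorem~\ref{thm1} is a special case of a result for general $w$, $v$, $p_0$ and $q$. To state it, extend $w$ by a constant for $x\ge1$. For $J>0$ and $\sigma\ge0$, let $(z_J,U_J)$ solve
\begin{equation}\label{ref}
z_J'=v(U_J),\qquad U_J'=w(z_J)\,(J\tau-\sigma)_+,\qquad z_J(0)=0,\quad U_J(0)=p_0,
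\end{equation}
for $\tau\ge0$, where we take $\sigma=0$ if $p_0=0$. Let $\tau_J(x)$ be the time at which $z_J$ reaches $x$, and put
\begin{equation}\label{QV}
Q_J(x)=J\tau_J(x)-\sigma,\qquad V_J=\int_0^1w\,Q_J\,dx .
\end{equation}
For $\sigma=0$, $wQ_J$ is the field and $V_J$ is the voltage of the steady flow with current $J$, emission momentum $p_0$ and zero cathode field.

\begin{theorem}\label{thm2}
Consider a flow which is either cold or satisfies $E(0+,t)\ge-\sigma w(0)$ for all $t\ge0$. If $V(t)+q\le V_J$ for all $t\ge0$, then
\begin{equation}\label{general}
D(x,t)\le M_0+q+Jt+Q_J(1)-Q_J(x)\qquad\text{for }0\le x<1,\ t\ge0 .
\end{equation}
In particular, $A(t)\le M_0+q+Jt$.
\end{theorem}

\begin{remark}\rm
(i) For $q=\sigma=0$ the rate $J$ is attained by a steady flow. Thus the relativistic limit of \cite{JT}, and the limits of \cite{LB1,LB2} for an outer cathode, are also sharp bounds for the average current. This case includes the amended conjecture of~\cite{GFW2}, even with a positive emission speed.

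(ii) For cold sheets in the plane diode, the average current is at most $\JCL(V_0+q)$. This bounds the discreteness effect of~\cite{ZA}.

(iii) In the plane diode, $x=p_0(Q_J+\sigma)/J+(Q_J)_+^3/(6J^2)$. Hence the bound tends to the cold one as $p_0\to0$ with $\sigma$ fixed.

(iv) We do not treat an inner cathode ($w$ decreasing), warm emission with no lower bound on the cathode field, or flows depending on several space variables.
\end{remark}

\noindent{\bf Optimal Emission}
\medskip

We next find the best emission over a finite time, for the plane diode with $M_0=0$. For a locally bounded function $F$ on $[0,\infty)$, define
\begin{equation}\label{ZT}
\begin{split}
Z[F](m,t)&=\int_0^t(t-s)\,(F(s)-m)_+\,ds,\\
\mathcal T[F](t)&=\int_0^\infty\min\{1,Z[F](m,t)\}\,dm .
\end{split}
\end{equation}

\begin{theorem}\label{thm3}
Let $V$ be continuous, positive and nondecreasing. Then the equation
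\begin{equation}\label{volt}
F_*=V+\mathcal T[F_*]
\end{equation}
has exactly one locally bounded solution. The paths
\[
X_m(t)=\min\{1,Z[F_*](m,t)\},\qquad m>0,
\]
weighted by Lebesgue measure, form a cold atomless flow with voltage $V$ and $M_0=0$. Its field $E_*$ vanishes at the cathode for $t>0$. If $D_*$ is its function (\ref{Dd}), then every cold atomless flow with $M_0=0$ and voltage at most $V(t)$ satisfies
\[
D(x,t)\le D_*(x,t)\qquad\text{for }0\le x<1,\ t\ge0 .
\]
\end{theorem}

Thus withholding charge never increases the amount delivered at a later time. At constant voltage the optimal flow, which begins with a burst of charge $V_0$, settles down to the flow of Theorem~A.

\begin{corollary}\label{cor2}
Let $V\equiv V_0$, and let $\tau_0=(6/\JCL)^{1/3}$ be the steady transit time. There are absolute constants $C,\alpha>0$ and a number $c_*\in[0,\frac43V_0]$ such that, for $t\ge2\tau_0$,
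\[
\sup_{0<x<1}|E_*(x,t)-\ECL(x)|+\big|D_*(1-,t)-\JCL t+c_*\big|\le CV_0\,e^{-\alpha t/\tau_0}.
\]
\end{corollary}

For flows without crossing, the description of the motion by the charge ahead of a particle and one function of time is classical. It goes back at least to Llewellyn~\cite{Ll}; see also \cite{BB,CR}. Ranking crossing sheets by position is familiar from Dawson's model~\cite{Da}. What we add is the order-preserving structure of (\ref{Dd})--(\ref{field}), together with a sliding argument that keeps it valid when paths cross.

Section~\ref{sec2} contains the proofs of Theorems~\ref{thm1} and~\ref{thm2} and of Corollary~\ref{cor1}. Theorem~\ref{thm3} and Corollary~\ref{cor2} are proved in Section~\ref{sec3}. Two elementary facts are verified in the appendices.

\section{Proof of the upper bound}\label{sec2}

We follow levels of $D$ instead of individual particles. Set $D(1,t)=0$, and for $m\ge0$ define
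\[
Y(m,t)=\min\{x\in[0,1]:D(x,t)\le m\}.
\]
For $0\le x<1$,
\begin{equation}\label{YD}
Y(m,t)>x\quad\Longleftrightarrow\quad D(x,t)>m .
\end{equation}
The paths are continuous, so by Fatou's lemma $D(x,t)$ is lower semicontinuous in $t$. By (\ref{YD}), so is $Y(m,t)$. Note also that $D(\cdot,t)$ is lower semicontinuous, being nonincreasing and right-continuous, and that $F$ is locally bounded.

Since $E(x-,t)\le E(x+,t)$, formula (\ref{field}) shows that a particle in flight satisfies
\begin{equation}\label{force}
P_\omega'\le w(X_\omega)\,(F(t)-m)_+\qquad\text{for a.e. $t$ with }X_\omega(t)<Y(m,t).
\end{equation}
The following comparison theorem is the basis of the paper.

\begin{theorem}\label{barrier}
Let $0\le t_0<t_1$, and let $m\ge D(0,t_0)$. Suppose that $z$ and $U$ are absolutely continuous on $[t_0,t_1]$ and satisfy
\[
z'=v(U),\qquad U'\ge w(z)(F-m)_+,\qquad U(t_0)>p_0,\qquad z(t_0)\ge0,\qquad z(t_1)<1 .
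\]
Then $D(z(t_1),t_1)\le m+q$.
\end{theorem}

\begin{proof}
Write $Y(t)=Y(m,t)$, so that $Y(t_0)=0$. By lower semicontinuity, $Y-z$ attains its minimum $\zeta\le-z(t_0)\le0$ on $[t_0,t_1]$ at some time $t_*$. Put $\gamma=z+\zeta$. Since $U>p_0\ge0$, the curve $\gamma$ is strictly increasing. Moreover,
\begin{equation}\label{gamma}
\gamma\le Y,\qquad\gamma\le z<1,\qquad\gamma(t_0)\le0,\qquad\gamma(t_*)=Y(t_*)\ge0 .
\end{equation}

We first claim that a particle which is in flight at a time $t\in[t_0,t_1]$, with $X_\omega(t)<\gamma(t)$, has $P_\omega(t)\le U(t)$. Such a $t$ exceeds $t_0$, because $\gamma(t_0)\le0$. Let $(s,t]\subset(t_0,t]$ be the largest interval on which the particle is in flight and strictly below $\gamma$. Again because $\gamma(t_0)\le0$, there are only two possibilities.
\begin{itemize}
\item The particle is emitted at time $s$. Then $P_\omega(s)\le p_0<U(s)$.
\item We have $X_\omega(s)=\gamma(s)$. Since $X_\omega<\gamma$ just after $s$, we get $v(P_\omega(s))\le v(U(s))$, and so $P_\omega(s)\le U(s)$.
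\end{itemize}
On $(s,t)$ we have $X_\omega<Y$ and $X_\omega<z$. By (\ref{force}) and the monotonicity of $w$,
\[
P_\omega'\le w(z)(F-m)_+\le U'\qquad\text{a.e. on }(s,t).
\]
This proves the claim.

It follows that $\gamma-X_\omega$ cannot decrease while it is positive and the particle is in flight. Hence a particle in flight below $\gamma$ stays below $\gamma$ until it is absorbed, and it can be absorbed only by the cathode. As $\gamma(t_1)\ge0$, such a particle has $X_\omega(t_1)\le\gamma(t_1)$.

Now take a particle with $X_\omega(t_1)>\gamma(t_1)$. If $X_\omega(t_*)=0$, then it is emitted at some time $s\in[t_*,t_1)$. There $X_\omega(s)=0\le\gamma(s)$ and $X_\omega'(s)<\gamma'(s)$. So it is in flight below $\gamma$ just after $s$, which is impossible by the previous paragraph. The case $0<X_\omega(t_*)<\gamma(t_*)$ is impossible for the same reason. Therefore
\[
X_\omega(t_*)>0\qquad\text{and}\qquad X_\omega(t_*)\ge Y(t_*).
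\]
Since $Y(t_*)<1$, the charge of all particles with these two properties is at most $D(Y(t_*),t_*)+q\le m+q$. We conclude that
\[
D(z(t_1),t_1)\le D(\gamma(t_1),t_1)\le m+q . \qedhere
\]
\end{proof}

In the cold plane case, Theorem~\ref{barrier} gives a closed inequality for $F$.

\begin{theorem}\label{ineq}
For a cold atomless flow in the plane diode,
\begin{equation}\label{YZ}
Y(m,t)\le\min\{1,Z[F](m,t)\}\qquad\text{for }m\ge M_0,\ t\ge0,
\end{equation}
and consequently
\begin{equation}\label{Fineq}
F(t)\le V(t)+M_0+\int_{M_0}^\infty\min\{1,Z[F](m,t)\}\,dm .
\end{equation}
\end{theorem}

\begin{proof}
Since $Y(m,0)=0$, we may assume $t>0$ and $Z[F](m,t)<1$. For small $\eta>0$, apply Theorem~\ref{barrier} on $[0,t]$ with $z(s)=Z[F](m,s)+\eta s$ and $U=z'$. Letting $\eta\to0$ gives $D(Z[F](m,t),t)\le m$, which is (\ref{YZ}). By (\ref{YD}) and Fubini's theorem,
\[
d(t)=\int_0^\infty Y(m,t)\,dm .
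\]
Using $Y\le1$ for $m<M_0$, we obtain (\ref{Fineq}).
\end{proof}

\subsection{Proof of Theorems~\ref{thm1} and~\ref{thm2}}

Fix $K>J$ and $T>0$. By Appendix~I, $V_K>V_J$. Put
\begin{equation}\label{c}
c=\max\Big\{M_0+Q_K(1),\ \sup_{0\le t\le T}\big(F(t)-Kt\big)\Big\}<\infty .
\end{equation}
We claim that
\begin{equation}\label{claim}
D(x,t)\le Kt+c-Q_K(x)+q\qquad\text{for }0<x<1,\ 0\le t\le T .
\end{equation}

Fix such $x$ and $t$, and set
\[
m=Kt+c-Q_K(x),\qquad t_m=t-\tau_K(x).
\]
Then $m\ge M_0$, which settles the case $t=0$. Let $t>0$. By (\ref{QV}) and (\ref{c}),
\begin{equation}\label{Fm}
F(s)-m\le K(s-t_m)-\sigma\qquad\text{for }0\le s\le T .
\end{equation}
We choose a starting time $t_0<t$ with $D(0,t_0)\le m$, as follows.
\begin{itemize}
\item If the flow is cold, take $t_0=0$ and extend $(z_K,U_K)$ by zero to $\tau<0$. The extension still solves the differential equations in (\ref{ref}).
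\item Otherwise take $t_0=\max\{0,t_m\}$. If $t_m>0$, the hypothesis on the cathode field, (\ref{field}) and (\ref{Fm}) give $D(0,t_m)\le F(t_m)+\sigma\le m$.
\end{itemize}
In both cases, whenever $t_0=0$ we have $D(0,t_0)=M_0\le m$.

For $\eta>0$, let $(z,U)$ solve
\[
z'=v(U),\qquad U'=w(z)\big(K(s-t_m)-\sigma\big)_+\qquad\text{for }t_0\le s\le t,
\]
with $z(t_0)=z_K(t_0-t_m)$ and $U(t_0)=U_K(t_0-t_m)+\eta$. As $\eta\to0$, we have $z(t)\to z_K(t-t_m)=x<1$. By (\ref{Fm}), Theorem~\ref{barrier} applies for small $\eta$ and gives $D(z(t),t)\le m+q$. Letting $\eta\to0$ and using the lower semicontinuity of $D(\cdot,t)$, we obtain (\ref{claim}).

Multiply (\ref{claim}) by $w$ and integrate over $(0,1)$. By (\ref{field}) and the assumption $V+q\le V_J$,
\[
F(t)-Kt\le V(t)+q+c-V_K\le c-(V_K-V_J)\qquad\text{for }0\le t\le T .
\]
So the supremum in (\ref{c}) is strictly smaller than $c$, and therefore $c=M_0+Q_K(1)$. Insert this value in (\ref{claim}) and let $K\downarrow J$, using Appendix~I. Since $T$ is arbitrary, we get (\ref{general}) for $x>0$. The case $x=0$ follows by right-continuity, and the bound on $A$ follows by letting $x\to1$. This proves Theorem~\ref{thm2}.

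In the cold plane case, $z_J(\tau)=J\tau^3/6$. Hence
\[
Q_J(x)=(6J^2x)^{1/3},\qquad V_J=\tfrac34(6J^2)^{1/3}.
\]
For $J=\JCL$ these equal $\ECL(x)$ and $V_0$. Theorem~\ref{thm1} is therefore the case $q=0$ of Theorem~\ref{thm2}. \qed

\subsection{Proof of Corollary~\ref{cor1}}

From now on we write $J=\JCL(V_0)$, $\tau_0=(6/J)^{1/3}$ and $Q_0=J\tau_0=\frac43V_0$. Then $Q_0^3=6J^2$ and $Q_0\tau_0^2=6$. We shall use the convex function
\begin{equation}\label{Phi}
\Phi(a)=\int_0^a\min\Big\{1,\frac{y^3}{6J^2}\Big\}\,dy,\qquad a\ge0 .
\end{equation}
It satisfies $\Phi(a)=a-V_0$ for $a\ge Q_0$, and hence $\Phi(a)\ge a-V_0$ for all $a\ge0$. Direct integration gives
\begin{equation}\label{linear}
Z[Js+c](m,t)\le\frac{(Jt+c-m)_+^3}{6J^2},\qquad\text{with equality if }m\ge c .
\end{equation}

By Theorem~\ref{thm1}, $\bar J\le J$. Suppose that $\bar J=J$. The function $F=V+\int X_\omega\,d\mu$ is continuous, and $F(t)=A(t)+E(1-,t)$ by (\ref{field}). Thus $\xi(t)=F(t)-Jt$ is continuous and $T$-periodic. Let $c$ be its maximum.

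Call $t$ \emph{large} if $t\ge\tau_0$ and $Jt+c-M_0\ge Q_0$. At a large $t$ with $\xi(t)=c$, (\ref{Fineq}) and (\ref{linear}) give
\begin{equation}\label{chain}
\begin{split}
Jt+c&\le V(t)+M_0+\int_{M_0}^\infty\min\{1,Z[F](m,t)\}\,dm\\
&\le V_0+M_0+\Phi(Jt+c-M_0)=Jt+c .
\end{split}
\end{equation}
So equality holds throughout. In particular,
\[
Z[F](m,t)=Z[Js+c](m,t)\qquad\text{for }Jt+c-Q_0<m<Jt+c .
\]
Since $F(s)\le Js+c$, this forces $\xi=c$ on $[t-\tau_0,t]$. We start from a sufficiently late maximum point and repeat this step backwards until a whole period is covered. Thus $\xi\equiv c$.

Now (\ref{chain}) is an equality for every large $t$. Hence $V(t)=V_0$ and
\[
Y(m,t)=\min\Big\{1,\frac{(Jt+c-m)_+^3}{6J^2}\Big\}\qquad\text{for a.e. }m>0 .
\]
This means that $D(x,t)=Jt+c-\ECL(x)$, that is, $E=\ECL$. By periodicity the same holds for all $t\ge0$. \qed

\section{Proof of optimal emission}\label{sec3}

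Theorem~\ref{ineq} says that every cold atomless flow with $M_0=0$ gives a subsolution of (\ref{volt}). We begin with the corresponding comparison principle.

\begin{proposition}\label{comp}
The map $\mathcal T$ preserves order. If $F_1,F_2$ are locally bounded, $F_1\le V+\mathcal T[F_1]$ and $F_2\ge V+\mathcal T[F_2]$, then $F_1\le F_2$.
\end{proposition}

\begin{proof}
The first statement is clear from (\ref{ZT}). For real $a$ and $b$,
\[
\int_0^\infty\big((a-m)_+-(b-m)_+\big)_+\,dm=\tfrac12\,(a_+^2-b_+^2)_+\le|a|\,(a-b)_+ .
\]
Therefore
\[
(F_1-F_2)_+(t)\le t\,\sup_{[0,t]}|F_1|\int_0^t(F_1-F_2)_+\,ds ,
\]
and Gronwall's inequality gives $F_1\le F_2$.
\end{proof}

By (\ref{Phi}) and (\ref{linear}),
\begin{equation}\label{subsuper}
\begin{split}
V_0+\mathcal T[Js](t)&=V_0+\Phi(Jt)\ge Jt,\\
V_0+\mathcal T[Js+Q_0](t)&\le V_0+\Phi(Jt+Q_0)=Jt+Q_0 .
\end{split}
\end{equation}
So $Jt$ is a subsolution and $Jt+Q_0$ is a supersolution of (\ref{volt}) when $V\equiv V_0$.

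\subsection{Proof of Theorem~\ref{thm3}}

Fix $T>0$ and use (\ref{subsuper}) with $V_0=V(T)$. On $[0,T]$ the iterates
\[
F^0=V,\qquad F^{k+1}=V+\mathcal T[F^k]
\]
increase and stay below $Jt+Q_0$. By monotone convergence their limit solves (\ref{volt}). Proposition~\ref{comp} gives uniqueness, so we obtain a solution $F_*$ on $[0,\infty)$.

For every $F$, the function $\mathcal T[F]$ is continuous and nondecreasing in $t$. Hence $F_*$ is continuous and nondecreasing. Comparison with the subsolution in (\ref{subsuper}) for $V_0=V(0)$ shows that $F_*(t)\to\infty$.

The path $X_m$ leaves $x=0$ with zero velocity at the finite time $\inf\{t\ge0:F_*(t)>m\}$. After that time it satisfies $X_m''=F_*-m$ until it reaches the anode. The function $Z[F_*](m,t)$ is continuous in $m$, and strictly decreasing wherever it is positive. So there are no atoms in $(0,1)$, and
\[
D_*(X_m(t),t)=m\qquad\text{whenever }0<X_m(t)<1 .
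\]
Furthermore,
\[
V+\int_0^1D_*\,dx=V+\mathcal T[F_*]=F_* .
\]
By (\ref{field}) the field is $E_*=F_*-D_*$, and so $X_m''=E_*(X_m,t)$ in flight. Thus (F1)--(F3) hold. For $t>0$ we have $X_m(t)>0$ exactly when $m<F_*(t)$. Hence $D_*(0,t)=F_*(t)$ and $E_*(0+,t)=0$.

Finally, consider any cold atomless flow with $M_0=0$ and voltage at most $V$. By (\ref{Fineq}) and Proposition~\ref{comp}, its function $F$ satisfies $F\le F_*$. Then (\ref{YZ}) gives $Y(m,t)\le X_m(t)$ for all $m>0$. By (\ref{YD}), this yields $D\le D_*$. \qed

\subsection{Proof of Corollary~\ref{cor2}}

Let $\xi(t)=F_*(t)-Jt$. By (\ref{subsuper}) and Proposition~\ref{comp},
\[
0\le\xi\le Q_0 .
\]
We first show that (\ref{volt}) has finite memory. Let $t\ge2\tau_0$. If $0<m\le Jt-Q_0$, then
\[
Z[F_*](m,t)\ge Z[Js](m,t)\ge1 .
\]
If $m>Jt-Q_0$, then $F_*(s)\le m$ for $s\le t-2\tau_0$. Substituting $m=Jt-y$ in (\ref{volt}), we therefore get
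\begin{equation}\label{delay}
\xi(t)=\mathcal G[\xi(t-\cdot)]\qquad\text{for }t\ge2\tau_0,
\end{equation}
where, for $g:[0,2\tau_0]\to[0,Q_0]$,
\begin{equation}\label{G}
\mathcal G[g]=V_0-Q_0+\int_{-Q_0}^{Q_0}\min\Big\{1,\int_0^{2\tau_0}s\,\big(g(s)+y-Js\big)_+\,ds\Big\}\,dy .
\end{equation}
For a constant $c\in[0,Q_0]$ we have $\mathcal G[c]=V_0-Q_0+\Phi(Q_0+c)=c$. Also,
\begin{equation}\label{Glip}
\mathcal G[g_2]-\mathcal G[g_1]\le4Q_0\tau_0\int_0^{2\tau_0}(g_2-g_1)_+\,ds .
\end{equation}
If in addition $g_1\le g_2$ and both functions $g_i(s)-Js$ are nonincreasing, then Appendix~II gives
\begin{equation}\label{doeblin}
\mathcal G[g_2]-\mathcal G[g_1]\ge\frac{Q_0}{24}\int_0^{\tau_0/3}s\,(g_2-g_1)\,ds .
\end{equation}
This monotonicity condition holds for constants. It also holds for $\xi(t-\cdot)$, because $F_*$ is nondecreasing.

The rest is a standard contraction argument of Doeblin type. Fix $t_0\ge2\tau_0$, and let $a$ and $b$ be the maximum and minimum of $\xi$ on $[t_0-2\tau_0,t_0]$. Apply (\ref{Glip}) and Gronwall's inequality to $(\xi-a)_+$ and to $(b-\xi)_+$. This shows that $b\le\xi(t)\le a$ for all $t\ge t_0$. By (\ref{delay}) and (\ref{doeblin}), each of the nonnegative functions $h=a-\xi$ and $h=\xi-b$ satisfies
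\begin{equation}\label{h}
h(t)\ge\frac{Q_0}{24}\int_0^{2\ell}s\,h(t-s)\,ds\qquad\text{for }t\ge t_0,
\end{equation}
where $\ell=\tau_0/6$, so that $Q_0\ell^2=1/6$.

The two functions add up to $a-b$. So one of them has integral at least $(a-b)\ell/4$ over $[t_0-\ell,t_0-\ell/2]$. For this function, (\ref{h}) gives
\[
h\ge\frac{Q_0}{24}\cdot\frac\ell2\cdot\frac{(a-b)\ell}{4}=\frac{a-b}{1152}\qquad\text{on }[t_0,t_0+\ell].
\]
If $t_1\ge t_0$ and $h\ge\delta$ on $[t_1-\ell,t_1]$, then (\ref{h}) gives
\[
h\ge\frac{Q_0}{24}\cdot\frac{\ell^2}{2}\,\delta=\frac{\delta}{288}\qquad\text{on }[t_1,t_1+\ell].
\]
After eleven such steps, $h\ge\theta(a-b)$ on $[t_0,t_0+2\tau_0]$, with $\theta=1152^{-1}\,288^{-11}$. So the oscillation of $\xi$ over a window of length $2\tau_0$ shrinks by the factor $1-\theta$ from one window to the next, and the ranges are nested. Hence $\xi$ converges to some $c\in[0,Q_0]$, and
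\begin{equation}\label{decay}
\sup_{[t-2\tau_0,\,t]}|\xi-c|\le CV_0\,e^{-\alpha t/\tau_0}\qquad\text{for }t\ge2\tau_0,
\end{equation}
with absolute constants $C,\alpha>0$.

To return to the field, let $t\ge2\tau_0$ and $0<x<1$. Let $a$ and $b$ now be the extreme values of $\xi$ on $[t-2\tau_0,t]$. The level $m=D_*(x,t)$ satisfies $Z[F_*](m,t)=x<1$, so $y=Jt-m<Q_0$. Therefore
\[
\frac{(b+y)_+^3}{6J^2}\le x\le\frac{(a+y)_+^3}{6J^2},
\]
which is the same as
\[
b\le D_*(x,t)-Jt+\ECL(x)\le a .
\]
Since $E_*=Jt+\xi(t)-D_*$, it follows that $|E_*(x,t)-\ECL(x)|\le a-b$. Letting $x\to1$ also gives $b\le D_*(1-,t)-Jt+Q_0\le a$. Together with (\ref{decay}), this proves the corollary with $c_*=Q_0-c$. \qed

\section*{Appendix I}

We check that $Q_J(x)$, for $0<x\le1$, and $V_J$ are continuous and strictly increasing in $J$. Take $Q=J\tau-\sigma$ as the independent variable in (\ref{ref}). The system becomes
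\[
\frac{dz}{dQ}=\frac{v(U)}{J},\qquad\frac{dU}{dQ}=\frac{w(z)\,Q_+}{J},\qquad(z,U)=(0,p_0)\ \text{ at }Q=-\sigma .
\]
Write $(z^J,U^J)(Q)$ for its solution. Since $U^J>0$ for $Q>-\sigma$, and $U^J$ is nondecreasing, $z^J$ is strictly increasing and unbounded. Its inverse is $Q_J$.

Each right-hand side is nonnegative, Lipschitz, and nondecreasing in the other unknown. For $K>J$, the comparison theorem for cooperative systems therefore gives $U^K\le U^J$. The first equation then gives $z^K\le(J/K)\,z^J$. Hence $Q_K(x)>Q_J(x)$ for $x>0$, and so $V_K>V_J$. Continuity in $J$ follows from the continuous dependence of $z^J$ on $J$ and its strict monotonicity in $Q$.

\section*{Appendix II}

We prove (\ref{doeblin}). For $0\le\lambda\le1$, let $g_\lambda=g_1+\lambda(g_2-g_1)$ and
\[
W(\lambda,y)=\int_0^{2\tau_0}r\,\big(g_\lambda(r)+y-Jr\big)_+\,dr .
\]
The function $g_\lambda$ has values in $[0,Q_0]$, and $g_\lambda(r)-Jr$ is nonincreasing. The function $W$ is Lipschitz and nondecreasing in $\lambda$. Differentiating (\ref{G}) in $\lambda$ and using Fubini's theorem, we obtain
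\[
\mathcal G[g_2]-\mathcal G[g_1]\ge\int_0^1\int_0^{2\tau_0}s\,\big(g_2(s)-g_1(s)\big)\,|S_\lambda(s)|\,ds\,d\lambda,
\]
where
\[
S_\lambda(s)=\{y\in(-Q_0,Q_0):\ y>Js-g_\lambda(s),\ W(\lambda,y)<1\}.
\]
It suffices to show that $|S_\lambda(s)|\ge Q_0/24$ for $0<s\le\tau_0/3$.

Take any $y$ with $0<y-Js+g_\lambda(s)<Q_0/24$. Since $Js\le Q_0/3$, we have $y\in(-Q_0,Q_0)$. For $r\ge s$, monotonicity gives
\[
g_\lambda(r)+y-Jr\le\frac{Q_0}{24}.
\]
For $r\le s$, the bound $g_\lambda(r)-g_\lambda(s)\le Q_0$ gives
\[
g_\lambda(r)+y-Jr\le\frac{Q_0}{24}+\frac{4Q_0}{3}.
\]
Since $Q_0\tau_0^2=6$,
\[
W(\lambda,y)\le\frac{Q_0}{24}\cdot\frac{(2\tau_0)^2}{2}+\frac{4Q_0}{3}\cdot\frac{(\tau_0/3)^2}{2}=\frac12+\frac49<1 .
\]
Thus $S_\lambda(s)$ contains an interval of length $Q_0/24$, and (\ref{doeblin}) follows.

\end{document}
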